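\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\keywords{$p,q$-growth; degenerate ellipticity; Lipschitz continuity; truncation method.}
\subjclass[2020]{49N60, 35J50}

\begin{document}
\title[Degenerate elliptic integrals: a short proof]{A short proof of Lipschitz regularity for degenerate elliptic integrals with $p,q$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cupini, Marcellini, Mascolo and Passarelli di Napoli on the local Lipschitz continuity and the higher differentiability of vector-valued minimizers of integrals with $p,q$-growth, whose ellipticity may degenerate in $x$. The gradient bound follows from one truncation argument on a fixed ball, which does not presuppose a bounded gradient. From regularity theory we use only the $W^{2,2}$ regularity for uniformly elliptic systems with quadratic growth.
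\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $N\ge1$. For maps $u:\Omega\to\R^N$ we consider the functional
\begin{equation}\label{F}
F(u)=\int_\Omega f(x,Du)\,dx,\qquad f(x,\xi)=g(x,|\xi|),\qquad g(x,0)=0 .
\end{equation}
The integrand is of class $C^2$ in $\xi\in\R^{N\times n}$, the map $f_\xi$ is weakly differentiable in $x$, and $f$, $f_{\xi\xi}$, $f_{\xi x}$ are Carath\'eodory functions. Write $\jb{z}=(1+|z|^2)^{1/2}$. We suppose that
\begin{equation}\label{growth}
\left\{
\begin{array}{l}
a(x)\jb{\xi}^{p-2}|\lambda|^2\le f_{\xi\xi}(x,\xi)\lambda\cdot\lambda\le L\jb{\xi}^{q-2}|\lambda|^2,\\[3pt]
|f_{\xi x}(x,\xi)|\le k(x)\jb{\xi}^{q-1}
\end{array}
\right.
\end{equation}
for a.e.\ $x$ and all $\xi,\lambda\in\R^{N\times n}$, where $2\le p\le q$, $L>0$, and $a,k\ge0$ are measurable. In particular $a\le L$. As usual, $u\in W^{1,1}_\loc(\Omega;\R^N)$ is a \emph{local minimizer} of $F$ if $f(x,Du)\in L^1_\loc(\Omega)$ and
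\begin{equation}\label{min}
\int_{\operatorname{supp}\varphi}f(x,Du)\,dx\le\int_{\operatorname{supp}\varphi}f(x,Du+D\varphi)\,dx
\end{equation}
for all $\varphi\in W^{1,1}(\Omega;\R^N)$ with compact support (see Remark \ref{r:test}).

Our aim is a simple proof of the following result of Cupini, Marcellini, Mascolo and Passarelli di Napoli \cite[Theorem 1.1]{CMMP}.

\begin{theorem}\label{t:main}
Let $F$ be as in \eqref{F}, \eqref{growth}. Suppose that $a^{-1}\in L^s_\loc(\Omega)$ and $k\in L^r_\loc(\Omega)$, where $n<r,s\le\infty$ and
\begin{equation}\label{gap}
\frac qp<\frac{s}{s+1}\Big(1+\frac1n-\frac1r\Big).
\end{equation}
Then every local minimizer $u$ of $F$ belongs to $W^{1,\infty}_\loc\cap W^{2,1}_\loc$, and on each ball $B_{R_0}\Subset\Omega$
\begin{align}
\|Du\|_{L^\infty(B_{R_0/2})}&\le C\mathcal K_{R_0}^\vartheta\Big(\int_{B_{R_0}}(1+f(x,Du))\,dx\Big)^\vartheta,\label{lip}\\
\int_{B_{R_0/2}}a\jb{Du}^{p-2}|D^2u|^2\,dx&\le C\mathcal K_{R_0}^\vartheta\Big(\int_{B_{R_0}}(1+f(x,Du))\,dx\Big)^\vartheta,\label{hd}
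\end{align}
where $\mathcal K_{R_0}=1+\|a^{-1}\|_{L^s(B_{R_0})}\|k\|^2_{L^r(B_{R_0})}$. The exponent $\vartheta$ depends only on $n,p,q,r,s$, and $C=C_0(1+\|a^{-1}\|_{L^s(B_{R_0})})^\vartheta$ with $C_0$ depending only on $n,N,p,q,r,s,L,R_0$.
\end{theorem}

We have made explicit how $C$ depends on the data. The norm of $a^{-1}$ must be among them, as shown by $f=\eps|\xi|^2$, $k=0$, $u=\eps^{-1/2}x_1$ with $\eps\to0$.

Gradient bounds under $p,q$-growth go back to Marcellini \cite{M89,M91}, and integrability conditions on the inverse of the ellipticity were studied, for linear equations, by Trudinger \cite{T}. For $s=\infty$, condition \eqref{gap} is that of Eleuteri, Marcellini and Mascolo \cite{EMM}. That case was developed further by De Filippis and Mingione \cite{DM1,DM2}, and recently in \cite{EMMP,EP}, which treat the limit gap and more general growth. The $p,q$-growth results of these papers require a constant in place of $a(x)$, and we know of no proof of Theorem \ref{t:main} other than the one in \cite{CMMP}.

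That proof starts from minimizers already known to be Lipschitz. After a weighted summability result for $D^2u$, Moser's iteration gives an inequality with $\|Du\|_{L^\infty}$ on both sides, which is closed by an interpolation argument and two applications of the hole-filling lemma. The approximation then relies on the Lipschitz theorem of \cite{EMM} and on a higher differentiability theorem for $p,q$-growth functionals. None of these steps is needed below.

Our proof rests on the following observations. Put $\sigma=ps/(s+1)$. The energy controls $Du$ in $L^\sigma$, and \eqref{gap} can be rewritten as
\begin{equation}\label{delta}
\delta:=1+\frac1n-\frac1r-\frac q\sigma=\frac1n-\frac1r-\frac1s-\frac{q-p}{\sigma}>0 .
\end{equation}
Thus the energy bounds $k\,a^{-1}\jb{Du}^{q-p}$ in a Lebesgue space of exponent larger than $n$. We regard this product as a given coefficient, and the estimate becomes linear. Next, we truncate the function $w=\zeta^r\jb{Du}^{p/2}$, where $\zeta$ is a cut-off function. On $\{w>1\}$ one has $\zeta^{-1}\le\jb{Du}^{p/(2r)}\in L^r$, so the cut-off term behaves like $k$ and no sequence of radii is needed. Finally, the same number $\delta$ shows that mollification does not increase the energy in the limit. This allows us to work with integrands of quadratic growth, for which all the computations are legitimate.

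The ingredients have well-known origins. Lemma \ref{l:radial} is Uhlenbeck's computation \cite{U}, Lemma \ref{l:levels} is a version of Stampacchia's lemma \cite{S}, and the weight $a$ is handled by H\"older's inequality as in \cite{T,CMMP}. Viewing a power of the solution as a coefficient is standard for semilinear equations (cf.\ \cite{BK}), and multiplying the gradient by a power of a cut-off function is a device of Bernstein's method. Level-set arguments for the gradient under nonuniform ellipticity appear in \cite{BM,BS,DM2}, and a different reduction to the uniformly elliptic case is given in \cite{DM1}. Lemma \ref{l:energy} is a variant of the mollification arguments used to exclude the Lavrentiev phenomenon \cite{Z,ELM}. For approximation by integrands of standard growth see \cite{M96,BM}.

Section \ref{s:prel} collects the tools. The a-priori estimate is proved in Section \ref{s:apriori}, the approximating functionals are constructed in Section \ref{s:aux}, and Section \ref{s:proof} passes to the limit.

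\section{Preliminary results}\label{s:prel}

Matrices and tensors carry the Euclidean norm. Since \eqref{gap} is strict, an infinite exponent $r$ or $s$ can be replaced by a large finite one, at the cost of a constant depending on the radius of the ball. We therefore assume $r,s<\infty$, and set
\[
\ell=\frac{2s}{s+1}\in(1,2),\qquad\text{so that}\quad \sigma=\frac{p\ell}{2}\ge \ell.
\]
By Young's inequality,
\begin{equation}\label{young}
z^\ell=(az^2)^{\frac s{s+1}}(a^{-s})^{\frac1{s+1}}\le az^2+a^{-s}\qquad(z\ge0,\ a>0).
\end{equation}

If $\Phi(\xi)=G(|\xi|)$ is of class $C^2$, then, with $t=|\xi|$, $e=\xi/t$ and $m=G'(t)/t$,
\begin{equation}\label{hess}
\Phi_\xi=m\,\xi,\qquad \Phi_{\xi\xi}=m\,I+(G''(t)-m)\,e\otimes e .
\end{equation}
At $\xi=0$ this holds with $m=G''(0)$ and $e=0$. Hence the eigenvalues of $\Phi_{\xi\xi}$ are $m$ and $G''(t)$.

\begin{lemma}\label{l:radial}
Let $\Phi$ be as above, $v\in W^{2,2}_\loc$ and $H=\jb{Dv}$. At a.e.\ point there is a symmetric $n\times n$ matrix $b$, whose eigenvalues lie between those of $\Phi_{\xi\xi}(Dv)$, such that
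\[
\sum_{j=1}^n\Phi_{\xi\xi}(Dv)Dv_{x_j}\cdot(v_{x_j}\otimes z)=H\,b\,DH\cdot z\qquad\text{for all }z\in\R^n .
\]
\end{lemma}

\begin{proof}
We have $HH_{x_j}=Dv\cdot Dv_{x_j}=\sum_i v_{x_i}\cdot v_{x_ix_j}$. By \eqref{hess} the left hand side equals $H\,[\,m\,DH\cdot z+(G''-m)(eDH)\cdot(ez)\,]$. Take $b=mI+(G''-m)e^Te$ and note that $0\le e^Te\le I$.
\end{proof}

We call $\psi\in C^1([0,\infty))$ \emph{admissible} if it is concave and nondecreasing, and $\psi(t)=t$ on $[0,1]$. In this case $0\le t\psi'(t)\le\psi(t)\le t$. To such a function we associate
\[
\omega(t)=\jb{\psi(t)}^{\frac{p-2}2}\jb{t}.
\]

\begin{lemma}\label{l:omega}
If $\psi$ is admissible, then
\begin{equation}\label{gamma}
\frac{\omega'(t)}{\omega(t)}=\gamma(t)\frac{t}{\jb{t}^2},\qquad\text{with}\quad 1\le\gamma(t)\le\frac p2 .
\end{equation}
If moreover $0<a\le L$, $G(0)=0$ and $G'(t)\ge a\jb{\psi(t)}^{p-2}t$, then
\begin{equation}\label{coerc}
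\omega(t)^\ell\le L+p\,G(t)+a^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{gamma} follows from $0\le t\psi\psi'/\jb{\psi}^2\le\psi^2/\jb{\psi}^2\le t^2/\jb{t}^2$. It gives $a(\omega^2)'\le p\,a\jb{\psi}^{p-2}t\le p\,G'$. Hence $a\omega^2\le L+pG$, and \eqref{young} applies.
\end{proof}

The choice $\psi(t)=t$ gives $\jb{\xi}^\sigma\le L+pf(x,\xi)+a(x)^{-s}$. In particular, local minimizers of $F$ belong to $W^{1,\sigma}_\loc$.

\begin{lemma}\label{l:levels}
Let $B$ be a ball, $\nu\ge1$, $\delta,S>0$, $0\le w\in L^\nu(B)$ and $E_\kappa=\{w>\kappa\}$. If
\[
\|w-\kappa\|_{L^\nu(E_\kappa)}\le S|E_\kappa|^\delta\|w\|_{L^\nu(E_\kappa)}\qquad\text{for all }\kappa\ge1,
\]
then $\|w\|_{L^\infty(B)}\le c(\nu,\delta)\big(1+S^{1/\delta}\|w\|_{L^1(B)}\big)$.
\end{lemma}

\begin{proof}
Define
\[
\kappa_0=1+(4S)^{1/\delta}\|w\|_{L^1(B)},\qquad \tau_j=4S|E_{\kappa_j}|^\delta,\qquad \kappa_{j+1}=(1+\tau_j)\kappa_j .
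\]
By Chebyshev's inequality $\tau_j\le\tau_0\le1$. Writing $w=(w-\kappa_j)+\kappa_j$ on the right hand side of the hypothesis and absorbing the first term, we get
\[
\tau_j\kappa_j|E_{\kappa_{j+1}}|^{1/\nu}\le\|w-\kappa_j\|_{L^\nu(E_{\kappa_j})}\le\tfrac12\tau_j\kappa_j|E_{\kappa_j}|^{1/\nu}.
\]
Thus $|E_{\kappa_{j+1}}|\le2^{-\nu}|E_{\kappa_j}|$; if $\tau_j=0$ both sets are null. Consequently $|E_{\kappa_j}|\to0$, $\tau_j\le2^{-j\nu\delta}$ and $\kappa_j\le\kappa_0\exp\big(\sum_i2^{-i\nu\delta}\big)$ for all $j$.
\end{proof}

The last tool is the textbook result obtained by Nirenberg's difference quotient method; see \cite[Chapter II]{Gia} or \cite[Chapter 8]{Giu}.

\begin{lemma}\label{l:nir}
Let $B$ be a ball and $A\in C^1(\overline B\times\R^{N\times n};\R^{N\times n})$. Suppose that $A_\xi$ is bounded and uniformly positive definite, and that $(|A|+|A_x|)/\jb{\xi}$ is bounded. If $v\in W^{1,2}(B;\R^N)$ is a weak solution of $\operatorname{div}A(x,Dv)=0$, then $v\in W^{2,2}_\loc(B;\R^N)$ and
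\begin{equation}\label{diff}
\int_B\big(A_\xi(x,Dv)Dv_{x_j}+A_{x_j}(x,Dv)\big)\cdot D\varphi\,dx=0
\end{equation}
for $j=1,\dots,n$ and all $\varphi\in W^{1,2}(B;\R^N)$ with compact support.
\end{lemma}

\section{The a-priori estimate}\label{s:apriori}

In this section $\psi$ is a \emph{bounded} admissible function, and $a>0$ and $k\ge0$ are continuous on a closed ball $\overline B_R$. We consider an integrand $G(x,|\xi|)$ with $G(x,0)=0$, whose $\xi$-gradient $A(x,\xi)$ is of class $C^1$ on $\overline B_R\times\R^{N\times n}$ and satisfies
\begin{equation}\label{growth2}
\left\{
\begin{array}{l}
a(x)\jb{\psi(|\xi|)}^{p-2}|\lambda|^2\le A_\xi(x,\xi)\lambda\cdot\lambda\le L\jb{\psi(|\xi|)}^{q-2}|\lambda|^2,\\[3pt]
|A_x(x,\xi)|\le2k(x)\jb{\psi(|\xi|)}^{q-2}\jb{\xi}.
\end{array}
\right.
\end{equation}
Such an integrand has quadratic growth, and Lemma \ref{l:nir} applies to $A$. The next estimate does not depend on $\psi$, $\min a$ or $\max k$.

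\begin{theorem}\label{t:apriori}
Assume \eqref{growth2} and \eqref{gap}. Let $v\in W^{1,2}(B_R;\R^N)$ be a weak solution of $\operatorname{div}A(x,Dv)=0$, and let
\[
M\ge1+\|a^{-1}\|_{L^s(B_R)}+\|k\|_{L^r(B_R)}+\int_{B_R}G(x,|Dv|)\,dx .
\]
Then for every $\rho<R$
\begin{equation}\label{apriori}
\|Dv\|_{L^\ell(B_R)}+\|Dv\|_{L^\infty(B_\rho)}+\int_{B_\rho}a|D^2v|^2\,dx\le CM^\vartheta,
\end{equation}
where $\vartheta$ depends only on $n,p,q,r,s$, and $C$ depends also on $N,L,\rho,R$.
\end{theorem}

\begin{proof}
The values of $C$ and $\vartheta$ may increase from line to line. Put
\[
H=\jb{Dv},\qquad h=\jb{\psi(|Dv|)},\qquad W=\omega(|Dv|)=h^{\frac{p-2}2}H .
\]
Then $h$ is bounded, $1\le h\le H\le W$ and $h^{p/2}\le W$. By Lemma \ref{l:nir} and \eqref{gamma}, $H,W\in W^{1,2}_\loc(B_R)$ and $DW/W=\gamma\,DH/H$ with $1\le\gamma\le p/2$. By \eqref{coerc},
\begin{equation}\label{energy}
\int_{B_R}(W+h^\sigma)\,dx\le2\int_{B_R}W^\ell\,dx\le CM^s ,
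\end{equation}
which takes care of the first term in \eqref{apriori}.

\medskip
\noindent\textsc{Step 1: a Caccioppoli inequality.}
Let $0\le\eta\in C^1_0(B_R)$ and $\kappa\ge0$, and set
\[
w=\eta W,\qquad E_\kappa=\{w>\kappa\},\qquad P=\eta k+|D\eta|,\qquad \phi=\Big(\eta^2-\frac{\kappa^2}{W^2}\Big)_+ .
\]
Outside $E_\kappa$ both $\phi$ and $D\phi$ vanish a.e. On $E_\kappa$, with $\theta=\kappa^2/w^2\in[0,1)$,
\begin{equation}\label{phi}
\phi=(1-\theta)\eta^2,\qquad D\phi=2\eta D\eta+2\gamma\theta\eta^2\,\frac{DH}{H}.
\end{equation}
Since $\phi$ is bounded and $H|D\phi|\in L^2$, the map $\varphi=\phi\,v_{x_j}$ can be used in \eqref{diff}. Summing over $j$ and using Lemma \ref{l:radial} and \eqref{growth2}, we obtain
\begin{multline}\label{tested}
\int_{E_\kappa}\big(ah^{p-2}\phi|D^2v|^2+H\,b\,DH\cdot D\phi\big)\,dx\\
\le2\int_{E_\kappa}kh^{q-2}H\big(\phi|D^2v|+H|D\phi|\big)\,dx,
\end{multline}
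where $ah^{p-2}I\le b\le Lh^{q-2}I$. Define $X\ge0$ on $E_\kappa$ by
\[
X^2=(1-\theta)|D^2v|^2+\theta|DH|^2 .
\]
Then $(1-\theta)|D^2v|\le X$, and $|DH|\le X$ because $|DH|\le|D^2v|$. By \eqref{phi}, the integrand on the left of \eqref{tested} is at least
\[
ah^{p-2}\eta^2X^2-2Lh^{q-2}\eta|D\eta|HX,
\]
and the one on the right is at most $kh^{q-2}H\big((1+p)\eta^2X+2\eta|D\eta|H\big)$. Therefore
\[
\int_{E_\kappa}ah^{p-2}\eta^2X^2\,dx\le C\int_{E_\kappa}h^{q-2}\big(\eta PHX+P^2H^2\big)\,dx .
\]
All these integrals are finite. Young's inequality, together with $a\le L$ and $h\ge1$, gives
\begin{equation}\label{cacc1}
\int_{E_\kappa}ah^{p-2}\eta^2X^2\,dx\le C\int_{E_\kappa}\frac{P^2}{a}\,h^{2(q-p)}W^2\,dx .
\end{equation}
Since $|Dw|\le PW+\frac p2h^{\frac{p-2}2}\eta X$ on $E_\kappa$, we also have
\begin{equation}\label{cacc2}
\int_{E_\kappa}a|Dw|^2\,dx\le C\int_{E_\kappa}\frac{P^2}{a}\,h^{2(q-p)}W^2\,dx .
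\end{equation}

\medskip
\noindent\textsc{Step 2: the gradient bound.}
Take $\eta=\zeta^r$, where $\zeta\in C^1_0(B_R;[0,1])$ equals $1$ on $B_\rho$ and $|D\zeta|\le C$. Let $\kappa\ge1$. On $E_\kappa$ we have $\zeta^{-1}\le W^{1/r}$, so that $|D\eta|\le C\eta W^{1/r}$ and
\[
PW\le C\,(k+W^{1/r})\,w .
\]
Let $\nu$ be the Sobolev conjugate of $\ell$, that is $\frac1\nu=\frac12+\frac1{2s}-\frac1n$. Note that $w\in W^{1,2}_0(B_R)\subset L^\nu(B_R)$. We apply Sobolev's inequality to $(w-\kappa)_+$, then H\"older's inequality and \eqref{cacc2}:
\begin{align*}
\|w-\kappa\|_{L^\nu(E_\kappa)}&\le C\|Dw\|_{L^\ell(E_\kappa)}\le C\|a^{-1}\|_{L^s(B_R)}^{1/2}\|a^{1/2}Dw\|_{L^2(E_\kappa)}\\
&\le CM^{1/2}\big\|a^{-1/2}\,(k+W^{1/r})\,h^{q-p}\,w\big\|_{L^2(E_\kappa)} .
\end{align*}
By \eqref{energy} and the definition of $M$, the first three factors in the last norm are bounded by $CM^\vartheta$ in $L^{2s}$, $L^r$ and $L^{\sigma/(q-p)}$ respectively (the third is $1$ if $p=q$). By \eqref{delta},
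\[
\frac1{2s}+\frac1r+\frac{q-p}\sigma+\frac1\nu+\delta=\frac12 .
\]
Hence H\"older's inequality yields
\[
\|w-\kappa\|_{L^\nu(E_\kappa)}\le CM^\vartheta|E_\kappa|^\delta\|w\|_{L^\nu(E_\kappa)}\qquad\text{for all }\kappa\ge1 .
\]
Lemma \ref{l:levels} and \eqref{energy} give $w\le CM^\vartheta$. Thus $|Dv|\le W\le CM^\vartheta$ a.e.\ in $B_\rho$.

\medskip
\noindent\textsc{Step 3: the second derivatives.}
Use \eqref{cacc1} with $\kappa=0$, so that $X=|D^2v|$, and with a cut-off function $\eta$ equal to $1$ on $B_\rho$ and supported in $B_{(\rho+R)/2}$. On the latter ball $h\le W\le CM^\vartheta$ by Step 2. Moreover $\int_{B_R}P^2a^{-1}dx\le CM^3$, because $\frac2r+\frac1s<\frac2n\le1$ by \eqref{delta}. This bounds the last term in \eqref{apriori}.
\end{proof}

\section{An auxiliary functional: approximation in energy}\label{s:aux}

Let $f$ and $u$ be as in Theorem \ref{t:main}, and fix concentric balls $B=B_{R_0}\Subset B'\Subset\Omega$. Let $J_\eps\ge0$ be the standard mollifier, with $\eps<\min\{1,\operatorname{dist}(B,\partial B')\}$. On $\overline B$ we set
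\[
u_\eps=J_\eps*u,\qquad a_\eps=J_\eps*a,\qquad k_\eps=J_\eps*k,\qquad g^\eps(\cdot,t)=J_\eps*g(\cdot,t),
\]
and $f^\eps(x,\xi)=g^\eps(x,|\xi|)$. The functions $a_\eps,k_\eps$ are continuous, and $a_\eps>0$ since $a>0$ a.e. The map $f^\eps_\xi$ is of class $C^1$ in $(x,\xi)$, and $f^\eps$ satisfies \eqref{growth} with $a_\eps,k_\eps$ in place of $a,k$.

In this section $C$ may depend on $f$, $u$ and $B'$, but not on $\eps$. By \eqref{growth} and Morrey's inequality,
\begin{equation}\label{morrey}
|f_\xi(x,\xi)-f_\xi(y,\xi)|\le C|x-y|^{1-\frac nr}\jb{\xi}^{q-1}
\end{equation}
for all $\xi$ and all $x,y\in B'$ outside a null set. (The null set is chosen for rational $\xi$, and the inequality extends by continuity in $\xi$.) As $f(\cdot,0)=0$, it follows that for a.e.\ $x\in B$
\begin{equation}\label{unif}
f^\eps(x,\cdot)\to f(x,\cdot)\quad\text{locally uniformly as }\eps\to0 .
\end{equation}

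\begin{lemma}\label{l:energy}
We have $\displaystyle\limsup_{\eps\to0}\int_Bf^\eps(x,Du_\eps)\,dx\le\int_Bf(x,Du)\,dx$.
\end{lemma}

\begin{proof}
Put $U_\eps=J_\eps*\jb{Du}$. Fix $x\in B$ outside the null set in \eqref{morrey}, and let $\xi=Du_\eps(x)$, so that $\jb{\xi}\le U_\eps(x)$. By convexity,
\[
f(y,\xi)\le f(y,Du(y))+f_\xi(y,\xi)\cdot(\xi-Du(y)).
\]
We integrate with respect to $J_\eps(x-y)\,dy$. Since $\xi-Du(y)$ has mean zero, we may replace $f_\xi(y,\xi)$ by $f_\xi(y,\xi)-f_\xi(x,\xi)$. Then \eqref{morrey} gives
\[
f^\eps(x,Du_\eps(x))\le\big(J_\eps*f(\cdot,Du)\big)(x)+C\eps^{1-\frac nr}U_\eps(x)^q .
\]
The first term on the right converges to $f(\cdot,Du)$ in $L^1(B)$. As $Du\in L^\sigma(B')$, we have $\|U_\eps\|_{L^\sigma(B)}\le C$ and $U_\eps\le C\eps^{-n/\sigma}$ in $B$. The integral of the second term is therefore at most $C\eps^{1-\frac nr-\frac n\sigma(q-\sigma)}=C\eps^{n\delta}$, which tends to $0$.
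\end{proof}

We now modify $f^\eps$ for large gradients. Let $T_\eps=\eps^{-1}+\max_{\overline B}|Du_\eps|$, and choose a bounded admissible function $\psi_\eps$ with $\psi_\eps(t)=t$ on $[0,T_\eps]$. With $m^\eps(x,t)=g^\eps_t(x,t)/t$, define
\[
G^\eps(x,t)=\int_0^tm^\eps(x,\psi_\eps(\tau))\,\tau\,d\tau .
\]
Then $G^\eps(x,t)=g^\eps(x,t)$ for $t\le T_\eps$.

\begin{lemma}\label{l:aux}
The integrand $G^\eps(x,|\xi|)$ satisfies the assumptions of Section \ref{s:apriori} on $B$, with $a_\eps,k_\eps,\psi_\eps$ in place of $a,k,\psi$.
\end{lemma}

\begin{proof}
Write $t=|\xi|$ and $\psi=\psi_\eps(t)$. The gradient $A(x,\xi)=m^\eps(x,\psi)\,\xi$ equals $f^\eps_\xi$ for $t\le T_\eps$ and is of class $C^1$ for $t>0$, hence everywhere. It suffices to check \eqref{growth2} for $t>T_\eps$, where $\psi\ge1$. By \eqref{hess}, the eigenvalues of $A_\xi$ are $m^\eps(x,\psi)$ and
\[
G^\eps_{tt}(x,t)=(1-\mu)\,m^\eps(x,\psi)+\mu\,g^\eps_{tt}(x,\psi),\qquad\mu=\frac{t\psi_\eps'(t)}{\psi}\in[0,1].
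\]
Both are convex combinations of the eigenvalues of $f^\eps_{\xi\xi}(x,\psi\xi/t)$, which proves the first line of \eqref{growth2}. Finally, $A(x,\xi)=\frac t\psi f^\eps_\xi(x,\psi\xi/t)$, and so $|A_x|\le\frac t\psi k_\eps\jb{\psi}^{q-1}\le2k_\eps\jb{\psi}^{q-2}t$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We keep the notation of Section \ref{s:aux}. The integrand $G^\eps(x,|\xi|)$ is convex, coercive and of quadratic growth. Hence its integral over $B$ has a minimizer $v_\eps$ in $u_\eps+W^{1,2}_0(B;\R^N)$, and $v_\eps$ solves the Euler system. Since $|Du_\eps|\le T_\eps$, minimality and Lemma \ref{l:energy} give
\begin{equation}\label{limsup}
\limsup_{\eps\to0}\int_BG^\eps(x,|Dv_\eps|)\,dx\le\limsup_{\eps\to0}\int_Bf^\eps(x,Du_\eps)\,dx\le\int_Bf(x,Du)\,dx .
\end{equation}
By Jensen's inequality $a_\eps^{-1}\le J_\eps*a^{-1}$. Moreover $J_\eps*a^{-1}\to a^{-1}$ in $L^s(B)$ and $k_\eps\to k$ in $L^r(B)$. Thus, for small $\eps$, Theorem \ref{t:apriori} applies to $v_\eps$ with
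\[
M=2+\|a^{-1}\|_{L^s(B)}+\|k\|_{L^r(B)}+\int_Bf(x,Du)\,dx .
\]

By \eqref{apriori} and \eqref{young}, the maps $v_\eps$ are bounded in $W^{1,\ell}(B)$ and in $W^{2,\ell}(B_\rho)$ for every $\rho<R_0$. Also, $u_\eps\to u$ in $W^{1,\ell}(B)$. By weak compactness and Rellich's theorem there is $v\in u+W^{1,\ell}_0(B;\R^N)$ such that, along a sequence $\eps\to0$,
\[
v_\eps\rightharpoonup v\ \text{ in }W^{1,\ell}(B)\text{ and in }W^{2,\ell}_\loc(B),\qquad Dv_\eps\to Dv\ \text{ a.e.\ in }B .
\]
Since $T_\eps\to\infty$, \eqref{unif} shows that $G^\eps(x,|Dv_\eps|)\to f(x,Dv)$ a.e. Fatou's lemma and \eqref{limsup} then yield
\[
\int_Bf(x,Dv)\,dx\le\int_Bf(x,Du)\,dx .
\]
As $a>0$ a.e., $f(x,\cdot)$ is strictly convex. If $v\ne u$, the map $\varphi=(v-u)/2$, extended by zero outside $B$, would violate \eqref{min}. Hence $v=u$.

The functions $\sqrt{a_\eps}$ converge to $\sqrt a$ boundedly and a.e., so $\sqrt{a_\eps}\,D^2v_\eps\to\sqrt a\,D^2u$ in the sense of distributions. By lower semicontinuity, \eqref{apriori} passes to the limit:
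\[
\|Du\|_{L^\infty(B_{R_0/2})}+\int_{B_{R_0/2}}a|D^2u|^2\,dx\le C_0M^\vartheta .
\]
The first bound controls $\jb{Du}^{p-2}$. So, after enlarging $C_0$ and $\vartheta$, the left hand sides of \eqref{lip} and \eqref{hd} are both at most $C_0M^\vartheta$. Finally, $\|a^{-1}\|_{L^s(B)}\ge|B|^{1/s}/L$ implies $1+\|k\|_{L^r(B)}\le C_0\mathcal K_{R_0}$, whence
\[
M\le C_0\big(1+\|a^{-1}\|_{L^s(B)}\big)\,\mathcal K_{R_0}\int_B(1+f(x,Du))\,dx .
\]
This proves \eqref{lip} and \eqref{hd}.
\end{proof}

\begin{remark}\label{r:test}
Definition \eqref{min} is the one in \cite{DM1,DM2,EMMP}, and it is the one used in the proof given in \cite{CMMP}, where $u$ is compared with a Sobolev map. The introduction of the arXiv version of \cite{CMMP} mentions only variations $\varphi\in C^1_0$. Under that literal reading the theorem would be false, as the following example shows.

Let $\Omega=(0,1)^2$, $N=1$, $t_j=2^{9^j}$ and $\chi(\tau)=(\tau-\tau^2)_+$. Define $g=g(t)$ by
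\[
g(0)=g'(0)=0,\qquad g''(t)=\jb{t}^6+\sum_{j\ge1}t_j^9\,\chi(t-t_j).
\]
The assumptions hold with $p=8$, $q=11$, $a$ constant, $k=0$ and $r=s=\infty$. Moreover $g(t_j)\le Ct_j^8$, while $g(t_j+\tau)\ge c(\tau)t_j^9$ with $c(\tau)>0$ for each $\tau>0$. Choose intervals $I_j\subset(0,1)$ of length $t_j^{-17/2}$ such that every open subinterval of $(0,1)$ contains infinitely many of them. Let $u=u(x_1)$ with $u'=\sup_jt_j\mathbf 1_{I_j}$. Then $F(u)<\infty$ and $Du\notin L^\infty_\loc$. Every nonzero $\varphi\in C^1_0(\Omega)$ satisfies $\varphi_{x_1}\ge\tau>0$ on some square, so $F(u+\varphi)\ge c\,t_j^{1/2}$ for infinitely many $j$, with $c>0$ independent of $j$. Thus $F(u+\varphi)=\infty$, and \eqref{min} holds for all $\varphi\in C^1_0(\Omega)$.
\end{remark}

\end{document}
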